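\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Sort}{\mathrm{Sort}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Short proofs for sorting with restricted stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The $\sigma$-machine sends a permutation greedily through a stack that must
  avoid the pattern $\sigma$, and then through an increasing stack.
  Cerbai, Claesson and Ferrari proved that, for $\sigma$ of length at least
  three, the sortable permutations form a class exactly when exchanging the
  first two entries of $\sigma$ gives a permutation containing $231$.
  Hence the Catalan numbers count the machines that do not yield a class.
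  We give a shorter proof, in which one counterexample, obtained by inserting
  a new minimum, replaces the two constructions used in earlier proofs.
  The only lemma we need concerns a pop followed by a push.
  It also gives their description of the $123$-sortable permutations directly,
  with no recursive construction.
\end{abstract}

\section{Introduction}

Knuth \cite{Kn} showed that one stack can sort a permutation if and only if
the permutation avoids $231$. Two stacks in series are much harder to
understand, and this has motivated several restricted models. West \cite{W}
fixed the algorithm, making two greedy passes through an increasing stack,
while Smith \cite{Sm} constrained the first stack to be decreasing.

Cerbai, Claesson and Ferrari \cite{CCF} combined the two kinds of restriction.
Their \emph{$\sigma$-machine} makes a greedy pass through a stack whose content
must avoid $\sigma=\sigma_1\cdots\sigma_k$, followed by a greedy pass through
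an increasing stack. Their main theorem says that, for $k\geq 3$, the set
$\Sort(\sigma)$ of sortable permutations is a class if and only if
$\hat\sigma=\sigma_2\sigma_1\sigma_3\cdots\sigma_k$ contains $231$, and that
this class is then $\Av(132,\sigma^r)$. It follows that the patterns giving a
nonclass are counted by the Catalan numbers.

Most of the work lies in finding, when $\hat\sigma$ avoids $231$, a sortable
permutation with an unsortable pattern. In \cite{CCF} five patterns of length
three are settled by a table. Longer patterns are divided between two
constructions, and for each construction one examines the three roles that an
inserted entry could play in a $231$. The simplest earlier proof we know is due
to Cerbai \cite{Ce1}, and it applies to Cayley permutations as well. For
$k\geq 3$ it reduces the table to the pattern $231$, but it still builds and
verifies two constructions, of lengths $k+1$ and $k+2$.

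\bigskip

Here we use one word for every $\sigma\neq 231$, namely
\[
  \sigma_k\cdots\sigma_3\;\;0\;\;\max(\sigma_1,\sigma_2)\;\;\min(\sigma_1,\sigma_2).
\]
The first stack turns it into $\hat\sigma$ with $0$ inserted before any ascent
has occurred, so there are no roles to examine. Special cases of this word are
known. Up to rescaling, it is the first construction of \cite{Ce1} when
$\sigma_1=1$, and the second construction of \cite{CCF} when
$\sigma_1>\sigma_2$. Our observation is that a single word, with a single
reason for being sortable, covers all these patterns at once.

Section~\ref{prelim} fixes the notation and deals with patterns of length two.
Section~\ref{classes} contains the whole proof of the main theorem.
Section~\ref{123machine} treats the other principal result of \cite{CCF}, the
characterization and enumeration of $\Sort(123)$. The original proof builds
these permutations in stages, by inflating the first entry and by iterating a
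bijection that inserts a new maximum. We dispense with both operations and read
the shape of the input from one run of the stack. The only result we use
without proof is Knuth's theorem.

\section{Preliminaries and notations}\label{prelim}

All words have distinct integer entries, and we identify a word with the
permutation having the same relative order. A word \emph{contains} $\sigma$ if
one of its subsequences, called an \emph{occurrence}, has the same relative
order as $\sigma$. Otherwise it \emph{avoids} $\sigma$. A \emph{class} is a set
of permutations closed under taking patterns. We write $\Av(\cdots)$ for the
class of permutations avoiding the listed patterns, and $\pi^r$ for the reverse
of $\pi$. A subscript $n$ restricts a set to length $n$, and
$C_n=\frac{1}{n+1}\binom{2n}{n}$ is the $n$-th Catalan number.

The content of a stack is always written from top to bottom. For $\sigma$ of
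length at least two, the \emph{$\sigma$-stack} reads its input $\pi$ from left
to right. If its content is $S$ and the next input entry is $x$, it pushes $x$
when $xS$ avoids $\sigma$, and otherwise pops its top entry to the output. Once
the input is exhausted, it pops all the remaining entries. The output is
denoted by $s_\sigma(\pi)$. We call $\pi$ \emph{$\sigma$-sortable}, and write
$\pi\in\Sort(\sigma)$, when $s_{21}(s_\sigma(\pi))$ is increasing.

\begin{theorem}[Knuth {\cite[Section 2.2.1]{Kn}}]\label{knuth}
  The word $s_{21}(\pi)$ is increasing if and only if $\pi$ avoids $231$.
  Moreover, $|\Av_n(231)|=C_n$.
\end{theorem}

Thus \emph{$\pi$ is $\sigma$-sortable if and only if $s_\sigma(\pi)$ avoids
$231$}. Reversing the order of the values in Theorem~\ref{knuth} shows that
$s_{12}(\pi)$ is decreasing if and only if $\pi$ avoids $213$, and that
$|\Av_n(213)|=C_n$.

For completeness we recall the case of length two \cite{CCF,W}. The pattern
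$12$ shows that the hypothesis $k\geq 3$ in the main theorem cannot be dropped.
We use an evident fact, which will return in Section~\ref{123machine}:
\begin{equation}\label{min}
  \text{a word ending with its minimum avoids $231$ if and only if it is decreasing.}
\end{equation}

\begin{prop}
  We have $\Sort(12)=\Av(213)$, while $\Sort(21)$ is not a class.
\end{prop}

\begin{proof}
  The entry $1$ can enter the $12$-stack only at the bottom, and on its own it
  blocks no push. So it leaves last. By \eqref{min}, $\pi$ is $12$-sortable if
  and only if $s_{12}(\pi)$ is decreasing, that is, if and only if $\pi$ avoids
  $213$. Next, $35241$ contains $3241$, and $s_{21}(35241)=32145$ avoids $231$
  whereas $s_{21}(3241)=2314$ does not.
\end{proof}

\section{Classes and nonclasses}\label{classes}

A run of the $\sigma$-stack has a \emph{valley} $(y,x)$ if some move pops $y$
and the very next move pushes $x$. Viewing the run as a Dyck path and looking
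at its valleys is an idea of Cerbai \cite[Section 4]{Ce1}. The two numbered
statements below are from \cite{CCF}, where the second is proved by following a
leftmost occurrence of $\sigma^r$ through the stack. No such choice is needed,
since any valley will do.

\begin{lemma}\label{valley}
  Let $(y,x)$ be a valley, and let $S$ be the content of the stack between its
  two moves. Then $xyS$ has an occurrence of $\sigma$ beginning with $xy$.
  Consequently, for every input $\pi$:
  \begin{enumerate}
  \item if $\pi$ avoids $\sigma^r$, then $s_\sigma(\pi)=\pi^r$;
  \item if $\pi$ contains $\sigma^r$, then $s_\sigma(\pi)$ contains $\hat\sigma$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The word $xyS$ contains $\sigma$, because $y$ was popped. The words $yS$ and
  $xS$ avoid $\sigma$, because both are contents of the stack. So an occurrence
  must use both $x$ and $y$.

  Now $xyS$ is a subsequence of $\pi^r$, and $yxS$ is a subsequence of
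  $s_\sigma(\pi)$. Hence, if there is a valley, then $\pi$ contains $\sigma^r$
  and $s_\sigma(\pi)$ contains $\hat\sigma$. If there is none, then the stack
  holds all of $\pi^r$ before the first pop, so $\pi$ avoids $\sigma^r$ and
  $s_\sigma(\pi)=\pi^r$.
\end{proof}

One direction of the main theorem follows at once, as it does in \cite{CCF}.

\begin{theorem}\label{sufficient}
  If $\hat\sigma$ contains $231$, then $\Sort(\sigma)=\Av(132,\sigma^r)$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{valley}, a permutation containing $\sigma^r$ is not sortable,
  and a permutation avoiding $\sigma^r$ is sortable exactly when its reverse
  avoids $231$.
\end{proof}

The basis of this class, that is, its set of minimal excluded permutations, is
therefore $\{132\}$ if $\sigma^r$ contains $132$, and $\{132,\sigma^r\}$
otherwise. For instance, $\Sort(321)=\Av(132,123)$. We turn to the converse.

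\begin{theorem}\label{necessary}
  If $\sigma$ has length $k\geq 3$ and $\hat\sigma$ avoids $231$, then
  $\Sort(\sigma)$ is not a class.
\end{theorem}

\begin{proof}
  For $\sigma=231$ we take the example of \cite{CCF}: the permutation $361425$
  contains $1324$, and $s_{231}(361425)=165243$ avoids $231$ whereas
  $s_{231}(1324)=3421$ does not.

  For any other $\sigma$ we have $s_\sigma(132)=231$ by Lemma~\ref{valley}, so
  it suffices to find a sortable word containing $132$. Let
  $\{\sigma_1,\sigma_2\}=\{a,b\}$ with $a<b$, let $\tau=\sigma_3\cdots\sigma_k$,
  and put
  \[
    \alpha=\tau^r\,0\,b\,a .
  \]
  The last three entries of $\alpha$ form a $132$. Its first $k-1$ entries are
  pushed, giving the content $0\tau$, and it remains to read $b$ and $a$.
  \begin{itemize}
  \item If $\sigma=ab\tau$, then $b0\tau$ and $a0\tau$ avoid $\sigma$, since
    they have length $k$ and begin with a descent. So $b$ is pushed, $a$ forces
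    out only $b$, and the output is $ba0\tau$.
  \item If $\sigma=ba\tau$, then $a=1$, or else $ab1$ would be a $231$ in
    $\hat\sigma$. So $b0\tau$ is an occurrence of $\sigma$, and $b$ forces out
    $0$. Then $b$ and $a$ are pushed, since $ab\tau\neq\sigma$, and the output
    is $0ab\tau$.
  \end{itemize}
  The output is thus $\hat\sigma$ with a new minimum that has no ascent to its
  left. Such an entry belongs to no occurrence of $231$, so $\alpha$ is sortable.
\end{proof}

\begin{corollary}\label{main}
  Let $k\geq 3$. For $\sigma$ of length $k$, the set $\Sort(\sigma)$ is a class
  if and only if $\hat\sigma$ contains $231$. Exactly $C_k$ patterns of length
  $k$ give a set that is not a class.
\end{corollary}

\begin{proof}
  The first claim combines Theorems~\ref{sufficient} and~\ref{necessary}. Since
  $\sigma\mapsto\hat\sigma$ is an involution on the permutations of length $k$,
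  the required number is $|\Av_k(231)|=C_k$.
\end{proof}

\section{The 123-machine}\label{123machine}

Although $\Sort(123)$ is not a class, Lemma~\ref{valley} determines it
completely. The next theorem is the description given in \cite[Section 5]{CCF},
written in closed form. That paper also contains two ingredients of our proof
in special cases: the output \eqref{out} when $\pi_1>\pi_2$, and the comparison
with the $12$-stack when $\pi_1=n$. Another route to the enumeration, which
adds up the numbers of preimages of the possible outputs, appears in
\cite{Ce2}.

\begin{theorem}\label{123}
  A permutation $\pi$ of length $n\geq 1$ is $123$-sortable if and only if it
  is the identity or
  \begin{equation}\label{in}
    \pi=(m+1)\cdots t\;\;L\;m\;\;(t+1)\cdots n\;\;R,
  \end{equation}
  where $1\leq m<t\leq n$ and $LmR\in\Av_m(213)$. Here the dots stand for
  consecutive values, and the words $L$, $R$ and $(t+1)\cdots n$ may be empty.
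\end{theorem}

\begin{proof}
  Put $m=\pi_1-1$. Call the entries $1,\dots,m$ \emph{small} and the others
  \emph{large}. A single entry never blocks a push, so $\pi_1$ stays at the
  bottom of the stack and leaves last. As the stack avoids $123$,
  \begin{equation}\tag{A}\label{A}
    \text{a small entry never lies above a greater small entry.}
  \end{equation}

  Suppose that $\pi$ is sortable. Since $\pi_1$ is the least large entry,
  \eqref{min} shows that the large entries leave in decreasing order. At a
  valley $(y,x)$, Lemma~\ref{valley} gives an entry $z$ that leaves after $y$
  and satisfies $x<y<z$. So $y$ cannot be large:
  \begin{equation}\tag{B}\label{B}
    \text{every valley $(y,x)$ has $x<y\leq m$.}
  \end{equation}
  If $m=0$ there is no valley, so $\pi^r$ is the decreasing output and $\pi$ is
  the identity.

  Let $m\geq 1$, and let $P$ be the prefix of $\pi$ preceding its first small
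  entry. By \eqref{B}, every block of consecutive pops, other than the final
  one, ends with a small entry and is followed by the push of a smaller one.
  Hence $P$ stays in the stack until the final block. The place directly above
  $P$ is taken by the first small entry, and until the final block its occupant
  can only be replaced by a smaller one. By \eqref{A}, the entry $1$ must be
  pushed into this very place, and then it cannot be replaced. So the output
  ends with $1P^r$. It is decreasing up to the entry $1$, by \eqref{min}, and
  its large entries are decreasing too. With $t=m+|P|$, this gives
  $P=(m+1)\cdots t$ and
  \begin{equation}\label{out}
    s_{123}(\pi)=n\cdots(t+1)\;\;m\cdots 1\;\;t\cdots(m+1).
  \end{equation}

  The first block of pops outputs the reverse of a factor of $\pi$, that is, of
  a sequence of adjacent entries. It includes a small entry, since it either
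  ends at a valley or outputs everything. By \eqref{out}, $m\,(t+1)\cdots n$ is
  therefore a factor of $\pi$. Finally, if small entries $v,u,w$ formed a $213$
  in $\pi$, then \eqref{A} would force $v$ out before $u$ enters, and hence
  before $w$ leaves, contrary to \eqref{out}. So $\pi$ has the form \eqref{in}.

  Conversely, the identity has decreasing output and is sortable. Let $\pi$ be
  as in \eqref{in}, and put $P=(m+1)\cdots t$. The word $Lm$ is increasing,
  since it avoids $213$ and ends with its maximum. The part of $\pi$ before $R$
  is thus a union of two increasing sequences, so it avoids $321$ and is pushed
  whole. Then $n,\dots,t+1,m$ are popped, either by \eqref{A} or because $R$ is
  empty. From now on only small entries lie above $P$. For a word $W$ of small
  entries, $WP^r$ contains $123$ exactly when $W$ contains $12$. So the small
  entries move throughout as they would in a $12$-stack, and they leave in the
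  order $s_{12}(LmR)=m\cdots 1$. The output is therefore \eqref{out}. It avoids
  $231$, because each of its increasing pairs consists of a small entry and an
  entry of $P$, after which no small entry occurs.
\end{proof}

\begin{corollary}
  For $n\geq 1$,
  \[
    |\Sort_n(123)|=1+\sum_{m=1}^{n-1}(n-m)\,C_m .
  \]
\end{corollary}

\begin{proof}
  A permutation of the form \eqref{in} is not the identity, and it determines
  $m$, $t$ and $LmR$. For each $m$ there are $n-m$ choices of $t$ and $C_m$
  choices of $LmR$.
\end{proof}

\section{Further work}

The proof of Theorem~\ref{necessary} treats $231$ separately, as the earlier
proofs do. This is unavoidable for an argument based on the unsortability of
$132$, since $s_{231}(132)=321$. It would be interesting to find an equally
short argument with no exceptional pattern.

The proof also uses the fact that the entries of $\sigma$ are distinct, both to
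order $\sigma_1$ and $\sigma_2$ and to let $0$ stand in for $1$. We do not know
whether one construction suffices for the extension to Cayley permutations in
\cite{Ce1}. Finally, one may ask whether a restriction on valleys similar to
\eqref{B} shortens the analysis of the $132$-machine in \cite{CCFS}.

\end{document}
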